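\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
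\numberwithin{equation}{section}

\title[Nonconvex energies on point clouds]{Asymptotic behavior of nonconvex energies\\ on Poisson and ergodic point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the almost sure $\Gamma$-limit of vectorial, nonconvex pair interactions of $p$-growth on an arbitrary stationary ergodic point cloud in $\R^d$, assuming only that the interaction weights have finite mean. Sequences of bounded energy are compact in measure on the infinite cluster exactly when this cluster is unique and the effective $p$-conductivity is positive. No Poincar\'e inequality, extension operator or mixing condition is assumed. For a Poisson cloud with interaction radius $\lambda$, the conductivity is positive if and only if $\lambda$ is strictly larger than the percolation threshold. In that case compactness holds locally in the whole Rellich range of exponents.
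\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the passage to the continuum for interaction energies on random sets of points. In the model case $\eta$ is a Poisson cloud of unit intensity in $\R^d$, a radius $\lambda>0$ is fixed, and a function $u$ on $\e\eta\cap U$ has energy
\begin{equation}\label{model}
\sum_{\substack{x,y\in\e\eta\cap U\\ |x-y|<\lambda\e}}\e^{d-p}|u(x)-u(y)|^p .
\end{equation}
For $d=p=2$ and $\lambda$ large, Braides and Caroccia \cite{BC} proved that \eqref{model} almost surely $\Gamma$-converges to a deterministic multiple of the Dirichlet integral. The graph underlying \eqref{model} is disconnected and has unbounded degrees, so a central difficulty is to find a convergence for which sequences of bounded energy are compact. In \cite{BC} functions are observed only along planar grids of regular Voronoi cells.

We show that no regular substructure is needed. Let $\eta$ be any stationary ergodic point cloud in dimension $d\ge2$, let $1<p<\infty$, and consider for vector-valued $u$ the energies
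\begin{equation}\label{general}
\sum_{x,y\in\e\eta\cap U}\e^d\,W_{x/\e,\,y/\e}\Bigl(\frac{u(y)-u(x)}{\e\vee|x-y|}\Bigr).
\end{equation}
The stationary potentials $W_{x,y}(z)$ grow like $a(x,y)|z|^p$ and need not be convex. The weights $a(x,y)$ may vanish, be unbounded and have infinite range. We only ask that their sum per unit volume have finite mean. Discrete functions are extended as constants on Voronoi cells, and the extensions are compared in measure. Our results are the following.
\begin{itemize}
\item Sequences of bounded energy are compact on the infinite cluster, up to additive constants, \emph{if and only if} this cluster is unique and the effective $p$-conductivity is positive in every direction (Theorem \ref{thm:comp}).
\item With or without these conditions, \eqref{general} $\Gamma$-converges on $W^{1,p}$ to a deterministic functional $\int_Uf(\nabla u)\dd x$, where $f$ is given by a cell formula (Theorem \ref{thm:gamma}).
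\item The limit of \eqref{model} is $\Xi_p(\lambda)\int_U|\nabla u|^p\dd x$ for all $d$, $p$ and $\lambda$. The constant is positive \emph{if and only if} $\lambda$ exceeds the percolation threshold $\lambda_c$, and it tends to $0$ as $\lambda\downarrow\lambda_c$. For $\lambda>\lambda_c$, convergence in measure improves to $L^q_{\rm loc}$ convergence whenever $1/q>1/p-1/d$ (Theorem \ref{thm:poisson}).
\end{itemize}

The compactness proof runs as follows. By duality, positive conductivity yields stationary divergence-free flows with means $e_1,\dots,e_d$. Multiply the $i$-th flow by a bounded function $u_\e$ of bounded energy, and average the product over a large microscopic cube. The resulting vector field has divergence bounded in $L^1$. If the infinite cluster is unique, it is also close in $L^1$ to $u_\e e_i$. The weak $(1,1)$ estimate for singular integrals then excludes oscillations of $u_\e$ at all intermediate scales at once, so no rate in the ergodic theorem is required. At the critical radius we use compactness to obtain information on percolation: it implies a finite-size criterion that can hold only for $\lambda>\lambda_c$.

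The closest earlier results concern quadratic energies. Armstrong and Venkatraman \cite{AV1,AV2} treat the graph Laplacian of a Poisson cloud for all $d\ge2$ and $\lambda>\lambda_c$, with optimal error estimates. Our statements are qualitative and do not improve their rates. They apply instead to nonlinear and nonconvex energies, to the critical radius, and to clouds with no independence. Faggionato \cite{Fa}, following the approach of Zhikov and Piatnitski \cite{ZP}, proves convergence of resolvents and semigroups on general ergodic clouds under what amounts to our moment condition with $p=2$. That theory is linear and does not assert compactness of sequences of bounded energy. Compactness has been obtained from additional moment or geometric conditions in \cite{FHS,He}, and for $p$-Dirichlet energies on Poisson clouds in an intermediate regime of radii in \cite{Ca}. Nonconvex discrete energies have been homogenized on uniformly regular stochastic lattices \cite{ACG}, and on periodic lattices under moment conditions on the weights and their inverses \cite{NSS}. Both settings exclude the graph in \eqref{model}. To our knowledge, Theorem \ref{thm:comp} is new even for $p=2$, and the nonconvex case of Theorem \ref{thm:gamma} is new even for Poisson clouds.

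Positivity of the conductivity for $p=2$ and $\lambda>\lambda_c$ is known \cite{Ta,AV1}, and our treatment of supercritical Poisson clouds uses coarse-graining in the spirit of \cite{AD,AV1}. The equality $\Xi_p(\lambda_c)=0$ is immediate when there is no critical infinite cluster, as in the plane \cite{MR}. For Bernoulli percolation on lattices, the vanishing of the critical flow constant goes back to Zhang \cite{Zh}, and the absence of a critical infinite cluster has recently been announced \cite{OA}. Our proof works in the continuum in every dimension and does not need to decide whether such a cluster exists.

Several tools are borrowed. The duality between potential and solenoidal fields is classical \cite{JKO,ZP,Fa}. Our use of the weak $(1,1)$ estimate is modeled on Allard's strong constancy lemma \cite{Al}; see also \cite{DR}. The lower bound combines De Giorgi's averaging over truncations and cut-offs (see \cite{BD}) with the blow-up idea of \cite{FM}, which is also used in \cite{BC}.

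Section \ref{s:not} fixes the setting and Section \ref{s:main} contains the statements. Compactness is proved in Section \ref{s:comp}. The $\Gamma$-limit is computed in Section \ref{s:gamma}, where we also show that the conditions for compactness are necessary. Section \ref{s:poisson} deals with Poisson clouds, using an estimate on paths that is derived in the Appendix.

\section{Notation and preliminaries}\label{s:not}
\subsection{General notation}
We fix $d\ge2$, $m\ge1$ and $1<p<\infty$, and set $p'=p/(p-1)$. We write $Q_r(z)=z+[-r/2,r/2)^d$, $Q_r=Q_r(0)$ and $Q=Q_1$, and $B_r(z)$ is the open ball. The class of bounded Borel sets $A\subset\R^d$ with $|\partial A|=0$ is denoted by $\A$. The letter $U$ always stands for a bounded, connected, open set with Lipschitz boundary. For $\xi\in\R^{m\times d}$ we put $\ell_\xi(x)=\xi x$. Constants $C$ may change from line to line and never depend on $\e$.

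\subsection{Stationary point clouds}
Let $(\tau_z)_{z\in\R^d}$ be a measurable, measure-preserving, ergodic action on a probability space $(\Omega,\PP)$. A \emph{point cloud} is a random locally finite set $\eta\subset\R^d$ such that $\eta(\tau_z\omega)=\eta(\omega)-z$ and $0<\EE\,\#(\eta\cap Q)<\infty$. A \emph{bond} is an ordered pair of distinct points of $\eta$.

A \emph{site field} is a measurable function $g(\omega,x)$, $x\in\eta(\omega)$, with $g(\tau_z\omega,x-z)=g(\omega,x)$. \emph{Bond fields} $b(\omega,x,y)$ are defined in the same way. We omit $\omega$ and set
\[
\langle g\rangle=\EE\sum_{x\in\eta\cap Q}g(x),\qquad
\langle b\rangle=\EE\sum_{x\in\eta\cap Q}\ \sum_{y\in\eta\setminus\{x\}}b(x,y).
\]
A field is \emph{integrable} if this quantity is finite for its absolute value. By stationarity, $b(x,y)$ and $b(y,x)$ have the same mean $\langle b\rangle$ (mass transport).

We write $\eta_\e=\e\eta$, and similarly for subsets of $\eta$. A field evaluated at $x\in\eta_\e$ is understood to be evaluated at $x/\e$. Sums over $x$ or $(x,y)$ preceded by $\e^d$ run over points or bonds of $\eta_\e$.

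We use the ergodic theorem in the following forms (see \cite[Section 12.2]{DV} and \cite[Chapter 7]{JKO}). If $g$ is an integrable site field and $Y\in L^1(\Omega)$, then almost surely
\begin{equation}\label{erg}
\e^d\sum_{x\in A}g(x)\psi(x)\to\langle g\rangle\int_A\psi\dd x,\qquad
\int_AY(\tau_{z/\e}\omega)\dd z\to|A|\,\EE Y
\end{equation}
as $\e\to0$, for all $A\in\A$ and $\psi\in C(\R^d)$. In particular $\limsup_\e\e^d\sum_{x\in K}g(x)\le\langle g\rangle|K|$ if $g\ge0$ and $K$ is compact. Moreover, if $J$ is a stationary random vector measure on $(\Omega,\PP,\tau)$ with $\EE|J|(Q)<\infty$, then $R^{-d}J(Q_R)\to\EE J(Q)$ in $L^1(\Omega)$ as $R\to\infty$.

For an integrable bond field $b\ge0$ it follows that, almost surely,
\begin{equation}\label{cross}
\e^d\sum_{x\in A,\ y\notin A}\bigl(b(x,y)+b(y,x)\bigr)\to0\qquad\text{for all }A\in\A.
\end{equation}
Indeed, the bonds longer than $n\e$ contribute at most $2|A|\langle b\one_{|x-y|>n}\rangle$ in the limit, and for the others $x$ lies within distance $n\e$ of $\partial A$.

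Each almost sure statement below uses \eqref{erg} for countably many fields and random variables, which do not depend on the domain or on the sequence of functions. We discard the corresponding null sets without comment.

\subsection{Energies on point clouds}
The \emph{weight} is a bond field $a$ with
\begin{equation}\label{moment}
a(x,y)=a(y,x)\ge0,\qquad\langle a\rangle<\infty .
\end{equation}
We set $\alpha(x)=\sum_ya(x,y)$ and $\alpha_\e(A)=\e^d\sum_{x\in A}\alpha(x)$. The \emph{potential} $W_{x,y}(z)$ is a bond field for each $z\in\R^m$, is continuous in $z$, and satisfies, for some constant $\beta\ge1$,
\begin{equation}\label{growth}
a(x,y)\bigl(\beta^{-1}|z|^p-1\bigr)_+\le W_{x,y}(z)\le\beta\,a(x,y)(1+|z|^p).
\end{equation}
Conditions \eqref{moment} and \eqref{growth} are our only standing assumptions. Put
\[
h_\e(x,y)=\e\vee|x-y|,\qquad D_\e u(x,y)=\frac{u(y)-u(x)}{h_\e(x,y)},\qquad D=D_1,
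\]
and, for $u:\eta_\e\cap A\to\R^m$,
\[
\F_\e(u;A)=\e^d\sum_{x,y\in A}W_{x,y}\bigl(D_\e u(x,y)\bigr),\qquad
\E_\e(u;A)=\e^d\sum_{x,y\in A}a(x,y)|D_\e u(x,y)|^p .
\]
By \eqref{growth},
\begin{equation}\label{EF}
\E_\e(u;A)\le\beta\bigl(\F_\e(u;A)+\alpha_\e(A)\bigr).
\end{equation}
The \emph{Poisson model with radius $\lambda$} consists of a Poisson process of unit intensity, on its canonical probability space, with $a(x,y)=h_1(x,y)^p\one_{|x-y|<\lambda}$. In this model $\E_\e(u;U)$ is the energy \eqref{model}.

\subsection{Clusters and effective conductivity}
Join $x$ and $y$ when $a(x,y)>0$. The connected components of this graph are the \emph{clusters}, and $\CC$ is the union of the infinite ones. By ergodicity the number of infinite clusters is almost surely constant. The \emph{effective $p$-conductivity} is the $p$-homogeneous function
\begin{equation}\label{sigma}
\sigma(\xi)=\inf\bigl\{\langle a|D\ell_\xi+D\varphi|^p\rangle:\ \varphi\text{ a bounded real site field}\bigr\},\qquad\xi\in\R^d .
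\end{equation}

In the Poisson model there is $\lambda_c\in(0,\infty)$, depending on $d$, such that $\CC=\emptyset$ for $\lambda<\lambda_c$ and $\CC\ne\emptyset$ for $\lambda>\lambda_c$. For every $\lambda$ there is almost surely at most one infinite cluster \cite[Chapter 3]{MR}.

\subsection{Piecewise-constant extensions and convergence}
Let $S$ be either $\eta$ or, if it is not empty, $\CC$. For $z\in\R^d$ let $\pi_\e(z)$ be the point of $S_\e$ closest to $z$, with ties broken lexicographically. By \eqref{erg} every ball meets $S_\e$ for small $\e$, so that
\begin{equation}\label{small}
\pi_\e(z)\to z\quad\text{locally uniformly in }\R^d .
\end{equation}

\begin{definition}\label{def:conv}
Extend $u_\e:\eta_\e\cap U\to\R^m$ by zero to $\eta_\e$ and set $\hat u_\e=u_\e\circ\pi_\e$. Given a measurable $u:U\to\R^m$, we write $u_\e\to u$ if $\hat u_\e\to u$ in measure in $U$.
\end{definition}

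\section{The main results}\label{s:main}
The first result characterizes the weighted clouds on which the energy is coercive.

\begin{theorem}[Compactness]\label{thm:comp}
Suppose that $\CC\neq\emptyset$ and take $S=\CC$. The following are equivalent.
\begin{itemize}
\item[(H)] There is almost surely only one infinite cluster, and $\sigma(\xi)>0$ for all $\xi\ne0$.
\item[(K)] Almost surely, for every $U$, every sequence $\e\to0$ and all $u_\e:\eta_\e\cap U\to\R^m$ with $\sup_\e\E_\e(u_\e;U)<\infty$, there are constants $c_\e\in\R^m$ such that a subsequence of $u_\e-c_\e$ converges in the sense of Definition \ref{def:conv}.
\end{itemize}
If they hold, the limit $u$ in {\rm(K)} belongs to $W^{1,p}(U;\R^m)$ and, along the subsequence,
\begin{equation}\label{coerc}
\int_U|\nabla u|^p\dd x\le C\liminf_{\e\to0}\E_\e(u_\e;U),
\end{equation}
with a deterministic constant $C$ independent of $U$ and of the sequence.
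\end{theorem}

Since interactions may have infinite range, the boundary condition in the cell problem is imposed through a penalty. Let $\kappa=3^p\beta$. For a bounded Borel set $A$ and $\varphi:\eta_\e\cap A\to\R^m$ put
\begin{equation}\label{G}
\G_\e(\xi,\varphi;A)=\F_\e(\ell_\xi+\varphi;A)+\kappa\,\e^d\sum_{x\in A,\ y\notin A}a(x,y)\Bigl(1+|\xi|^p+\frac{|\varphi(x)|^p}{h_\e(x,y)^p}\Bigr),
\end{equation}
and define
\begin{equation}\label{f}
\m(\xi;A)=\inf_\varphi\G_1(\xi,\varphi;A),\qquad f(\xi)=\inf_{T\in\N}\frac{\EE\,\m(\xi;Q_T)}{T^d}.
\end{equation}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
The function $f$ is continuous, $0\le f(\xi)\le C(1+|\xi|^p)$, and for each $\xi$ we have $T^{-d}\m(\xi;Q_T)\to f(\xi)$ almost surely as $T\to\infty$. For either choice of $S$, almost surely the following hold for every $U$ and every $u\in W^{1,p}(U;\R^m)$:
\begin{itemize}
\item[]$(\liminf)$ whenever $u_\e\to u$, we have $\displaystyle\liminf_{\e\to0}\F_\e(u_\e;U)\ge\int_Uf(\nabla u)\dd x$;
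\item[]$(\limsup)$ there are $u_\e\to u$ with $\displaystyle\limsup_{\e\to0}\F_\e(u_\e;U)\le\int_Uf(\nabla u)\dd x$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] if $m=1$ and $W_{x,y}(z)=a(x,y)|z|^p$, then $f=\sigma$;
\item[(b)] if {\rm(H)} holds and $S=\CC$, then $f(\xi)\ge C^{-1}|\xi|^p-C$, and the $\Gamma$-limit equals $+\infty$ at every measurable $u\notin W^{1,p}(U;\R^m)$;
\item[(c)] if $a(x,y)=0$ for $|x-y|\ge\lambda$, then also $T^{-d}\m^0(\xi;Q_T)\to f(\xi)$ almost surely, where
\[
\m^0(\xi;Q_T)=\inf\Bigl\{\sum_{x\in\eta\cap Q_T}\sum_{y}W_{x,y}(Dv(x,y)):\ v(x)=\xi x\ \text{ if }\dist(x,\partial Q_T)\le2\lambda\Bigr\}.
\]
\end{itemize}
\end{theorem}

For Poisson clouds we can decide for every radius whether (H) holds.

\begin{theorem}[Poisson clouds]\label{thm:poisson}
In the Poisson model with radius $\lambda$ we have $\sigma(\xi)=\Xi_p(\lambda)|\xi|^p$ for a constant $\Xi_p(\lambda)$.
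\begin{itemize}
\item[(i)] If $\lambda>\lambda_c$, then $\Xi_p(\lambda)>0$ and {\rm(H)} holds. With $S=\CC$, almost surely every sequence with $u_\e\to u$ and $\sup_\e\E_\e(u_\e;U)<\infty$ satisfies
\[
\hat u_\e\to u\quad\text{in }L^q_{\rm loc}(U;\R^m)\qquad\text{for all }q\in[1,\infty]\text{ with }\frac1q>\frac1p-\frac1d .
\]
Hence Theorems \ref{thm:comp} and \ref{thm:gamma} hold in these topologies too.
\item[(ii)] If $\lambda\le\lambda_c$, then $\Xi_p(\lambda)=0$. Furthermore $\Xi_p(\lambda)\to0$ as $\lambda\downarrow\lambda_c$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a) and (c), for $d=p=2$ the number $\Xi_2(\lambda)$ is the constant $\Xi$ of \cite{BC}. The Voronoi cell of a point of $\CC$ relative to $\eta$ is contained in its cell relative to $\CC$. Thus (i) gives local $L^2$ convergence on the cells of any grid contained in the infinite cluster. Compactness up to constants requires no bound on $u_\e$ other than the energy bound.
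\end{remark}

\begin{remark}
In Theorem \ref{thm:comp}, convergence in measure cannot be replaced by $L^1_{\rm loc}$ convergence. Take $p=2$ and a uniformly shifted copy of $\Z^d$, with independent, identically distributed nearest-neighbor weights in $(0,1]$ such that $\PP(a<t)\ge1/|\log t|$ for small $t$. Then (H) holds, by comparison with supercritical bond percolation, whose conductivity is positive \cite{MP}. By the Borel--Cantelli lemma, for $\e=1/n$ small a given ball contains a site all of whose bonds have weight less than $\e^{4d+2}$. The function equal to $\e^{-2d}$ at this site and to $0$ elsewhere has energy $O(\e^d)$ and tends to $0$ in measure, but its extension has $L^1$ norm $\e^{-d}$.
\end{remark}

\section{Proof of the compactness theorem}\label{s:comp}
Here we show that (H) implies (K) and \eqref{coerc}. The converse is proved in Section \ref{s:nec}.

\subsection{Preliminary lemmas}
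The two lemmas of this subsection do not use (H). The first converts convergence in measure into a statement about weighted numbers of points.

\begin{lemma}\label{lem:transfer}
Let $g\ge0$ be an integrable site field. Let $u_\e\to u$ in $U$, let $A\in\A$ be contained in $U$, let $\phi\in C(\R^d;\R^m)$ and $t>0$. Then
\[
\limsup_{\e\to0}\ \e^d\sum_{x\in S_\e\cap A}g(x)\one_{|u_\e(x)-\phi(x)|>t}\le\langle g\rangle\,\bigl|A\cap\{|u-\phi|\ge t\}\bigr| .
\]
\end{lemma}

\begin{proof}
Fix $n\in\N$, $\delta\in(0,t)$ and $\gamma>0$. By Lusin's theorem there is $\psi\in C(\R^d;\R^m)$ with $|U\cap\{u\ne\psi\}|<\gamma$. Call $x\in\eta$ \emph{regular} if $g(x)\le n$ and $B_{2/n}(x)$ contains no other point of $\eta$. By \eqref{erg} and dominated convergence, the limiting contribution of the points that are not regular tends to $0$ as $n\to\infty$. The points within distance $\e$ of $\partial U$ contribute $o(1)$.

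Consider the remaining points $x\in S_\e\cap A$ with $|u_\e(x)-\psi(x)|>\delta$. The balls $B_{\e/n}(x)$ are disjoint, and $\hat u_\e=u_\e(x)$ on each of them. For small $\e$ they lie in $U\cap\{|\hat u_\e-\psi|>\delta/2\}$, which has measure at most $\gamma+o(1)$. So these points contribute at most $Cn^{d+1}\gamma+o(1)$.

Every other point counted in the sum lies in the compact set $\overline A\cap\{|\psi-\phi|\ge t-\delta\}$. These points contribute at most $\langle g\rangle(|A\cap\{|u-\phi|\ge t-\delta\}|+\gamma)$ in the limit. Let $\gamma\to0$, then $\delta\to0$ and $n\to\infty$.
\end{proof}

The second lemma says that, on each cluster, a function of bounded energy is almost constant at the microscopic scale. For $u:\eta_\e\cap A\to\R^m$, $x\in\eta_\e\cap A$ and $R\in\N$ set
\[
\osc_Ru(x)=\max\bigl\{|u(y)-u(x)|:\ y\in A\cap B_{R\e}(x)\text{ in the cluster of }x\bigr\}.
\]

\begin{lemma}\label{lem:osc}
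Let $g\ge0$ be an integrable site field and $A\in\A$. If $\sup_\e\E_\e(u_\e;A)<\infty$, then for every $R\in\N$
\[
\e^d\sum_{x\in A}g(x)\bigl(1\wedge\osc_Ru_\e(x)\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Call $x\in\eta$ \emph{$(r,n)$-good} if $g(x)\le n$, $\#(\eta\cap B_{2r}(x))\le n$, and each point of $B_R(x)$ in the cluster of $x$ is joined to $x$ by a path in $B_r(x)$ whose bonds have weight at least $1/n$. Every point is good if first $r$ and then $n$ are large enough. By dominated convergence we may therefore fix $r,n\in\N$ so that the limiting contribution of the other points is arbitrarily small. The points within distance $r\e$ of $\partial A$ contribute $o(1)$.

Let $I_\e$ be the set of good points $x\in\eta_\e$ with $B_{r\e}(x)\subset A$. The paths above may be taken simple, so they have at most $n$ bonds, each with $h_\e\le2r\e$. Hence
\[
(\osc_Ru_\e(x))^p\le C_{r,n}\,\e^p\sum_{y,y'\in\eta_\e\cap B_{r\e}(x)}a(y,y')|D_\e u_\e(y,y')|^p\qquad(x\in I_\e).
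\]
A given $y$ belongs to $B_{r\e}(x)$ for at most $n$ good points $x$, because all these points are within distance $2r\e$ of any one of them. Thus $\e^d\sum_{x\in I_\e}(\osc_Ru_\e(x))^p\le nC_{r,n}\e^p\E_\e(u_\e;A)\to0$. Since $g\le n$ on $I_\e$, H\"older's inequality concludes the proof.
\end{proof}

\subsection{Stationary flows}
Let $L^p_a$ be the space of real bond fields with norm $\langle a|b|^p\rangle^{1/p}$. It is the $L^p$ space of a finite measure on the translation-invariant measurable sets of triples $(\omega,x,y)$, so its dual is $L^{p'}_a$. Let $P\subset L^p_a$ be the closure of $\{D\varphi:\varphi\text{ a bounded real site field}\}$. A \emph{flow} is a field $j\in L^{p'}_a$ with $\langle ajb\rangle=0$ for all $b\in P$. Its \emph{mean} is the vector $\bar\jmath\in\R^d$ defined by $\bar\jmath\cdot\xi=\langle aj\,D\ell_\xi\rangle$.

\begin{lemma}\label{lem:flow}
\begin{itemize}
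\item[(i)] If $j$ is a flow, then almost surely $\sum_{x,y\in\eta}aj\,Dv=0$ for all finitely supported $v:\eta\to\R$.
\item[(ii)] If $j$ is a flow, then $\one_{\CC}(x)j(x,y)$ is a flow with the same mean.
\item[(iii)] For each $\xi\in\R^d$ there is a flow with $\langle a|j|^{p'}\rangle\le1$ and $\bar\jmath\cdot\xi=\sigma(\xi)^{1/p}$.
\item[(iv)] If $\sigma(\xi)>0$ for all $\xi\ne0$, then $\CC\ne\emptyset$, and there are flows $j^1,\dots,j^d$, vanishing for $x\notin\CC$, with means $e_1,\dots,e_d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The site field $g(x)=\sum_ya(x,y)(j(y,x)-j(x,y))/h_1(x,y)$ is integrable. By mass transport, $\langle g\varphi\rangle=\langle aj\,D\varphi\rangle=0$ for every bounded site field $\varphi$. The choice $\varphi=\operatorname{sign}g$ shows that almost surely $g$ vanishes on $\eta$. The sum in (i) converges absolutely and equals $\sum_xg(x)v(x)$.

(ii) On bonds with $a>0$ we have $\one_\CC D\varphi=D(\one_\CC\varphi)$, so $\one_\CC j$ is a flow. If the cluster of $x$ has diameter at most $n$, let $x_*$ be its barycenter and put $\varphi_n(x)=\xi\cdot(x-x_*)$. Otherwise put $\varphi_n(x)=0$. By dominated convergence $D\varphi_n\to\one_{\eta\setminus\CC}D\ell_\xi$ in $L^p_a$. Hence $\langle aj\one_{\eta\setminus\CC}D\ell_\xi\rangle=0$.

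(iii) The distance from $D\ell_\xi$ to $P$ is $\sigma(\xi)^{1/p}$, so this is the Hahn--Banach theorem.

(iv) The means of flows form a linear subspace of $\R^d$. By (iii) no nonzero vector is orthogonal to it. Now apply (ii).
\end{proof}

\subsection{Compactness for bounded functions}
The following proposition is the main step.

\begin{proposition}\label{prop:core}
Assume {\rm(H)} and take $S=\CC$. Along a sequence $\e\to0$, let $u_\e:\eta_\e\to[-1,1]$ vanish outside a fixed compact set $K$ and satisfy $\sup_\e\E_\e(u_\e;\R^d)<\infty$. Then $\hat u_\e=u_\e\circ\pi_\e$ is precompact in $L^1(\R^d)$. If $\hat u_\e\to u$ in $L^1(\R^d)$, then for every open $V\in\A$ we have $u\in W^{1,p}(V)$ and
\begin{equation}\label{grad}
\int_V|\nabla u|^p\dd x\le C\liminf_{\e\to0}\E_\e(u_\e;V),
\end{equation}
where $C$ depends only on $d$, $p$ and the norms of $j^1,\dots,j^d$.
\end{proposition}

\begin{proof}
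Let $A$ be an open ball containing $K$. Voronoi cells are convex, so \eqref{small}, applied on $\partial A$, shows that $\hat u_\e=0$ outside $A$ for small $\e$. Fix $R\in\N$ and let $\chi_\e=(R\e)^{-d}\one_{Q_{R\e}}$. For a bond $(x,y)$ of $\eta_\e$ define the vector field
\[
k_\e(z;x,y)=\frac{y-x}{h_\e(x,y)}\int_0^1\chi_\e\bigl(x+t(y-x)-z\bigr)\dd t .
\]
For $\psi\in C_c^\infty(\R^d)$ put $\psi^\e=\chi_\e*\psi$. Then
\begin{equation}\label{kernel}
\int_{\R^d}|k_\e(z;x,y)|\dd z\le1,\qquad\int_{\R^d}k_\e(z;x,y)\cdot\nabla\psi(z)\dd z=D_\e\psi^\e(x,y).
\end{equation}
Fix $i$, let $j=j^i$ be as in Lemma \ref{lem:flow}(iv), and set
\[
X^i_\e(z)=\e^d\sum_{x,y}a(x,y)j(x,y)\,u_\e(x)\,k_\e(z;x,y).
\]
Only finitely many $x$ contribute, and $\sum_ya|j|<\infty$ for each of them. So $X^i_\e\in L^1\cap L^\infty$.

\smallskip
\textbf{Step one:} \emph{the divergence of $X^i_\e$ is bounded in $L^1$.}
We have
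\[
D_\e(u_\e\psi^\e)(x,y)=u_\e(x)D_\e\psi^\e(x,y)+\psi^\e(y)D_\e u_\e(x,y).
\]
Thus \eqref{kernel} and Lemma \ref{lem:flow}(i) give
\begin{equation}\label{div}
\int_{\R^d}X^i_\e\cdot\nabla\psi\dd z=-\e^d\sum_{x,y}aj\,\psi^\e(y)\,D_\e u_\e .
\end{equation}
In other words, $\Div X^i_\e=\e^d\sum_{x,y}aj\,D_\e u_\e\,\chi_\e(y-\cdot)$. This function belongs to $L^1\cap L^\infty$, and by H\"older's inequality and \eqref{erg}
\begin{equation}\label{divbound}
\|\Div X^i_\e\|_{L^1}\le\E_\e(u_\e;\R^d)^{1/p}\Bigl(\e^d\sum_{x\in A\text{ or }y\in A}a|j|^{p'}\Bigr)^{1/p'}\le C .
\end{equation}

\textbf{Step two:} \emph{$X^i_\e$ is close to $\hat u_\e e_i$.}
Let $\nu_{x,y}$ be the uniform probability measure on the segment $[x,y]$, and consider the stationary vector measure
\[
J=\sum_{x,y\in\eta}aj\,\frac{y-x}{h_1(x,y)}\,\nu_{x,y}.
\]
By stationarity $\EE|J|(Q)\le\langle a|j|\rangle$ and $\EE J(Q)=\bar\jmath=e_i$. Hence $Y_R=R^{-d}J(Q_R)$ tends to $e_i$ in $L^1(\Omega)$ as $R\to\infty$. Since $Y_R(\tau_{z/\e}\omega)=\e^d\sum_{x,y}aj\,k_\e(z;x,y)$, we have
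\begin{equation}\label{comm}
X^i_\e(z)-\hat u_\e(z)Y_R(\tau_{z/\e}\omega)=\e^d\sum_{x,y}aj\,\bigl(u_\e(x)-\hat u_\e(z)\bigr)k_\e(z;x,y).
\end{equation}
We claim that this tends to $0$ in $L^1(\R^d)$. Fix $n\in\N$ and an integer $R'>2(n+\sqrt dR)$.

Suppose that $|x-y|\le n\e$ and $j(x,y)k_\e(z;x,y)\ne0$. Then $x\in\CC_\e$, so $|\pi_\e(z)-x|\le2|z-x|<R'\e$. Since the infinite cluster is unique, $x$ and $\pi_\e(z)$ belong to the same cluster. The difference $u_\e(x)-\hat u_\e(z)$ vanishes unless one of these two points is in $K$, and then both are in $A$ for small $\e$. By \eqref{kernel}, the bonds of length at most $n\e$ therefore contribute at most
\[
\e^d\sum_{x\in A}\Bigl(\sum_ya|j|\Bigr)\osc_{R'}u_\e(x)
\]
to the $L^1$ norm. This tends to $0$ by Lemma \ref{lem:osc}, because $\osc_{R'}u_\e\le2$.

For the longer bonds use $|u_\e(x)-\hat u_\e(z)|\le\one_A(x)+\one_A(z)$. Apply \eqref{kernel} and the first limit in \eqref{erg} to the first term, and the second limit in \eqref{erg} to the second term. Together they contribute at most $2|A|\langle a|j|\one_{|x-y|>n}\rangle$ in the limit. Letting $n\to\infty$ proves the claim.

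Applying \eqref{erg} to $|Y_R-e_i|$, we conclude that
\begin{equation}\label{close}
\limsup_{\e\to0}\|X^i_\e-\hat u_\e e_i\|_{L^1}\le|A|\,\EE|Y_R-e_i|\le\delta_R ,
\end{equation}
where $\delta_R$ is independent of $i$ and tends to $0$ as $R\to\infty$.

\smallskip
\textbf{Step three:} \emph{compactness.}
Let $\Lambda_i(z)=z_i/(d|B_1||z|^d)$ be the $i$-th derivative of the fundamental solution of the Laplacian. Let $T_{il}$ be the Fourier multiplier with symbol $\theta_i\theta_l/|\theta|^2$. Taking Fourier transforms one checks that
\begin{equation}\label{rep}
\hat u_\e=\sum_i\Lambda_i*\Div X^i_\e+\sum_{i,l}T_{il}\bigl[(\hat u_\e e_i-X^i_\e)\cdot e_l\bigr].
\end{equation}
The map $y\mapsto\Lambda_i(\cdot-y)$ from $\R^d$ to $L^1(A)$ is continuous and vanishes at infinity. The closed absolutely convex hull of its range is therefore compact. By \eqref{divbound}, the first sum in \eqref{rep} stays in a compact subset of $L^1(A)$.

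The operators $T_{il}$ are of weak type $(1,1)$: $|\{|T_{il}v|>t\}|\le C\|v\|_{L^1}/t$ for $v\in L^1\cap L^2$ \cite[Chapters II and III]{St}. By \eqref{close}, the second sum $r_\e$ in \eqref{rep} thus satisfies
\[
\limsup_{\e\to0}\int_A1\wedge|r_\e|\dd z\le\inf_{t>0}\Bigl(t|A|+\frac{C\delta_R}t\Bigr)\le C\sqrt{\delta_R}.
\]
As $R$ is arbitrary, the sequence $\hat u_\e$ is totally bounded for the complete metric $\int_A1\wedge|v-w|\dd z$ of convergence in measure. Since $|\hat u_\e|\le\one_A$, it is precompact in $L^1(\R^d)$.

\smallskip
\textbf{Step four:} \emph{the gradient estimate.}
Take $\psi\in C_c^\infty(V)$ in \eqref{div}. For small $\e$, the bonds with $x\notin V$ and $\psi^\e(y)\ne0$ have $y\in V$ and length bounded from below. So $D_\e u_\e$ is bounded on them, and by \eqref{cross} they contribute $o(1)$. On the bonds with both ends in $V$ we use H\"older's inequality and \eqref{erg}. Together with \eqref{close} this gives
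\[
\Bigl|\int u\,\partial_i\psi\dd z\Bigr|\le\delta_R\|\nabla\psi\|_\infty+\langle a|j^i|^{p'}\rangle^{1/p'}\|\psi\|_{L^{p'}}\liminf_{\e\to0}\E_\e(u_\e;V)^{1/p}.
\]
Letting $R\to\infty$ yields \eqref{grad}.
\end{proof}

\subsection{Proof that (H) implies (K)}
Working with components, we may assume $m=1$. Let $c_\e$ be a median of $\hat u_\e$ in $U$, and let $u^k_\e$ be the truncation of $u_\e-c_\e$ at the levels $\pm k$, $k\in\N$. Truncation does not increase $\E_\e$. If $\zeta\in C^\infty_c(U)$ and $0\le\zeta\le1$, then
\[
\E_\e(\zeta u^k_\e;\R^d)\le C\E_\e(u_\e;U)+Ck^p\Lip(\zeta)^p\alpha_\e(U).
\]
So Proposition \ref{prop:core} applies to $\zeta u_\e^k/k$. Choose $\zeta=1$ on open sets $V\in\A$ exhausting $U$. By \eqref{small} and a diagonal argument there is a subsequence along which $u^k_\e\to u^k$ for every $k$, with
\[
\int_U|\nabla u^k|^p\dd x\le C\liminf_{\e\to0}\E_\e(u_\e;U).
\]
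By \eqref{small}, the extension of $u_\e-c_\e$ equals $\hat u_\e-c_\e$ outside a subset of $U$ of vanishing measure. Hence $0$ is a median of $u^k$, and the Poincar\'e inequality in $U$ bounds $u^k$ in $W^{1,p}(U)$ uniformly in $k$. Moreover $u^k$ is the truncation of $u^{k+1}$. Thus the $u^k$ are the truncations of a single $u\in W^{1,p}(U)$, which satisfies \eqref{coerc}. Convergence of all truncations gives $u_\e-c_\e\to u$.

Finally, suppose that $u_\e-c'_\e$ converges along some subsequence for other constants $c'_\e$. Apply the above to a further subsequence attaining the lower limit of the energies. The two limits differ by a constant, so \eqref{coerc} holds in this case too.\qed

\section{Proof of the $\Gamma$-convergence theorem}\label{s:gamma}
Condition (H) is not assumed in this section unless stated.

\subsection{The cell problem}
If $A$ is the disjoint union of Borel sets $A_1,\dots,A_n$, then
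\begin{equation}\label{sub}
\G_\e(\xi,\varphi;A)\le\sum_i\G_\e(\xi,\varphi;A_i),\qquad\G_\e(\xi,0;A)\le\kappa(1+|\xi|^p)\alpha_\e(A).
\end{equation}
Indeed, if $x$ and $y$ lie in different pieces, the bonds $(x,y)$ and $(y,x)$ together cost at most
\[
2\beta\, a(x,y)\Bigl(1+3^{p-1}\Bigl(|\xi|^p+\frac{|\varphi(x)|^p+|\varphi(y)|^p}{h_\e(x,y)^p}\Bigr)\Bigr),
\]
which is covered by the two corresponding penalty terms in \eqref{G}. The second inequality follows from \eqref{growth}. In the same way, if $\varphi$ is extended by zero outside $A$, then
\begin{equation}\label{dom}
\e^d\sum_{x\in A\text{ or }y\in A}W_{x,y}\bigl(D_\e(\ell_\xi+\varphi)\bigr)\le\G_\e(\xi,\varphi;A).
\end{equation}
By \eqref{sub}, $\m(\xi;\cdot)$ is subadditive and $0\le f(\xi)\le\kappa\langle a\rangle(1+|\xi|^p)$. The scaling $\varphi\mapsto\e\varphi(\cdot/\e)$ shows that $\inf_\varphi\G_\e(\xi,\varphi;A)=\e^d\m(\xi;A/\e)$.

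\begin{lemma}\label{lem:corr}
Fix $\xi$. Almost surely, for every $A\in\A$ there are $\varphi_\e:\eta_\e\to\R^m$, vanishing outside $A$, such that $\sup|\varphi_\e|\to0$ and $\limsup_\e\G_\e(\xi,\varphi_\e;A)\le f(\xi)|A|$.
\end{lemma}

\begin{proof}
Let $\m_M$ be the cell problem with the constraint $|\varphi|\le M$. A cube contains finitely many points, so this infimum is attained and $\m_M(\xi;Q_T)\downarrow\m(\xi;Q_T)$ as $M\to\infty$. By dominated convergence, $f(\xi)=\inf_{T,M\in\N}T^{-d}\EE\,\m_M(\xi;Q_T)$.

Fix $T$ and $M$. For $t\in Q_T$ consider the cubes $Q_T(t+Tk)$, $k\in\Z^d$, that are contained in $A/\e$. Averaging in $t$, we find $t$ for which the sum of $\m_M(\xi;\cdot)$ over these cubes is at most
\[
T^{-d}\int_{A/\e}\m_M(\xi;Q_T(z))\dd z .
\]
Let $\varphi$ be a minimizer in each of these cubes and zero elsewhere, and put $\varphi_\e=\e\varphi(\cdot/\e)$. The part of $A$ not covered by the scaled cubes lies within distance $\sqrt d\,T\e$ of $\partial A$, so its $\alpha_\e$-measure tends to $0$. By \eqref{sub} and \eqref{erg},
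\[
\sup|\varphi_\e|\le M\e,\qquad\limsup_{\e\to0}\G_\e(\xi,\varphi_\e;A)\le|A|\,T^{-d}\EE\,\m_M(\xi;Q_T).
\]
A diagonal argument in $(T,M)$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:cell}
Fix $\xi$. Almost surely, $\e^d\m(\xi;A/\e)\to f(\xi)|A|$ for every $A\in\A$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:corr} gives the upper bound. For the lower bound we use the theorem of Akcoglu and Krengel \cite{AK} (see also \cite{LM}): if a nonnegative, integrable, stationary process on boxes with integer vertices is subadditive, then its value on $Q_{2n}$ divided by $(2n)^d$ converges almost surely. Let $Z$ be this limit for $\m(\xi;\cdot)$. The upper bound gives $Z\le f(\xi)$. By \eqref{sub} the ratios are dominated by averages of identically distributed integrable variables, so they are uniformly integrable. Hence $\EE Z\ge f(\xi)$ by \eqref{f}, and $Z=f(\xi)$ almost surely.

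Now let $A\subset Q_{2R}$ and $n=\lceil R/\e\rceil$. Split $Q_{2n}$ into $A/\e$, $(Q_{2R}\setminus A)/\e$ and $Q_{2n}\setminus Q_{2R/\e}$. By \eqref{sub} and \eqref{erg} the last set contributes $o(\e^{-d})$. Subadditivity and the upper bound for $Q_{2R}\setminus A$ give
\[
f(\xi)|Q_{2R}|\le\liminf_{\e\to0}\e^d\m(\xi;A/\e)+f(\xi)|Q_{2R}\setminus A| .\qedhere
\]
\end{proof}

\subsection{Fixing the boundary values}
We now turn a sequence that is close in measure to an affine map into a competitor for the cell problem. A truncation at a small level takes the place of the usual $L^p$ estimate.

\begin{proposition}\label{prop:fix}
There is $C$, depending only on $d,p,\beta,\langle a\rangle$, and for each $\delta\in(0,1)$ there is $s=s(\delta)>0$, with the following property. Fix $\xi$. Almost surely, if $u_\e\to u$ in $U$, $A=Q_r(x_0)\subset U$, and $\ell$ is an affine map with gradient $\xi$, then
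\[
f(\xi)|A|\le(1+C\delta)\liminf_{\e\to0}\F_\e(u_\e;A)+C(1+|\xi|^p)\bigl(\delta|A|+\gamma\bigr),
\]
where $\gamma=|A\cap\{|u-\ell|\ge sr\}|$.
\end{proposition}

\begin{proof}
Let $N=\lceil1/\delta\rceil$ and $s=\delta2^{-N}/N$. We may assume that $\F_\e(u_\e;A)$ converges to a finite limit $L$.

\smallskip
\textbf{Step one:} \emph{finite clusters.}
Let $w_\e=u_\e-\ell$ on $\CC_\e\cap A$. On each finite cluster meeting $A$, let $w_\e$ be $u_\e-\ell$ minus a constant, chosen so that $w_\e$ vanishes at one point of that cluster in $A$. Since $W=0$ where $a=0$, we have $\F_\e(\ell_\xi+w_\e;A)=\F_\e(u_\e;A)$. By \eqref{EF},
\begin{equation}\label{Ew}
\limsup_{\e\to0}\E_\e(w_\e;A)\le C\bigl(L+(1+|\xi|^p)|A|\bigr).
\end{equation}
We claim that
\begin{equation}\label{bad}
\limsup_{\e\to0}\alpha_\e\bigl(A\cap\{|w_\e|>sr\}\bigr)\le\langle a\rangle\gamma .
\end{equation}
The points of $\CC_\e$ are handled by Lemma \ref{lem:transfer}. On clusters of diameter less than $R\e$ we have $|w_\e|\le\osc_Rw_\e$, so by Lemma \ref{lem:osc} they contribute $o(1)$. By \eqref{erg}, the limiting contribution of the other finite clusters tends to $0$ as $R\to\infty$. This proves \eqref{bad}.

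\smallskip
\textbf{Step two:} \emph{truncation.}
The map $\Theta_t(z)=z\min\{1,(2t/|z|-1)_+\}$ is $1$-Lipschitz and bounded by $t$. It is the identity for $|z|\le t$ and vanishes for $|z|\ge2t$. With $t_k=2^ksr$ we have
\begin{equation}\label{dyadic}
\sum_{k=0}^{N-1}\one_{|z|\vee|z'|>t_k}\,|\Theta_{t_k}(z)-\Theta_{t_k}(z')|^p\le C|z-z'|^p\qquad(z,z'\in\R^m).
\end{equation}
Indeed, the terms with $t_k\le|z-z'|$ are bounded by $(2t_k)^p$, and these bounds form a geometric sum. A term with $t_k>|z-z'|$ vanishes unless $t_k<|z|\vee|z'|<3t_k$, which happens for at most two $k$.

By \eqref{dyadic} there is $k=k(\e)$ such that the bonds in $A$ with an end in $\{|w_\e|>t_k\}$ contribute at most $CN^{-1}\E_\e(w_\e;A)$ to $\E_\e(v_\e;A)$, where $v_\e=\Theta_{t_k}(w_\e)$. On the other bonds $D_\e v_\e=D_\e w_\e$. Hence
\begin{equation}\label{trunc}
\F_\e(\ell_\xi+v_\e;A)\le\F_\e(u_\e;A)+C\delta\,\E_\e(w_\e;A)+C(1+|\xi|^p)\,\alpha_\e\bigl(A\cap\{|w_\e|>sr\}\bigr).
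\end{equation}
Moreover $|v_\e|\le\delta r/N$ and $|D_\e v_\e|\le|D_\e w_\e|$.

\smallskip
\textbf{Step three:} \emph{cut-off.}
For $l=0,\dots,N-1$ let
\[
\zeta_l(x)=\min\Bigl\{1,\Bigl(\frac{N}{\delta r}\dist(x,\R^d\setminus A)-l\Bigr)_+\Bigr\}.
\]
Since $\Lip(\zeta_l)\sup|v_\e|\le1$, on bonds in $A$ we have
\[
|D_\e(\zeta_lv_\e)(x,y)|\le\bigl(\zeta_l(x)\wedge\zeta_l(y)\bigr)|D_\e v_\e(x,y)|+1 .
\]
If $\zeta_l(x)\wedge\zeta_l(y)=1$, the cut-off does not change the bond. Otherwise the bond has an end in the layer $A'=A\cap\{\dist(\cdot,\partial A)<\delta r\}$, and $|A'|\le2d\delta|A|$. For a given bond, $0<\zeta_l(x)\wedge\zeta_l(y)<1$ holds for at most one $l$. So there is $l=l(\e)$ such that $\varphi_\e=\zeta_lv_\e$ satisfies
\begin{equation}\label{cut}
\F_\e(\ell_\xi+\varphi_\e;A)\le\F_\e(\ell_\xi+v_\e;A)+C\delta\,\E_\e(w_\e;A)+C(1+|\xi|^p)\,\alpha_\e(A').
\end{equation}
For $x\in A$ and $y\notin A$ we have $|\varphi_\e(x)|\le|x-y|$. By \eqref{cross}, the penalty in $\G_\e(\xi,\varphi_\e;A)$ thus tends to $0$. Proposition \ref{prop:cell} gives $f(\xi)|A|\le\liminf_\e\F_\e(\ell_\xi+\varphi_\e;A)$. The statement follows from \eqref{cut}, \eqref{trunc}, \eqref{bad} and \eqref{Ew}.
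\end{proof}

The continuity of $f$ is a first consequence. Let $|\xi-\xi'|<s(\delta)/\sqrt d$, and let $\varphi_\e$ be given by Lemma \ref{lem:corr} for $\xi'$ and $Q$. Apply Proposition \ref{prop:fix} with $u_\e=\ell_{\xi'}+\varphi_\e$, $A=Q$ and $\ell=\ell_\xi$. Then $\gamma=0$, so
\[
f(\xi)\le(1+C\delta)f(\xi')+C\delta(1+|\xi|^p).
\]
The roles of $\xi$ and $\xi'$ can be exchanged and $f$ is locally bounded. Hence $f$ is continuous.

In the next two subsections we fix a realization for which Lemma \ref{lem:corr} and Proposition \ref{prop:fix} hold for all rational $\xi$.

\subsection{Proof of the lower bound}
Let $u_\e\to u\in W^{1,p}(U;\R^m)$, and fix $\delta\in(0,1)$ and $s=s(\delta)$. Almost every $x_0\in U$ is a point of approximate differentiability of $u$ and a Lebesgue point of $f(\nabla u)$ and of $|\nabla u|^p$. For such $x_0$ choose a rational $\xi$ with
\[
|\xi-\nabla u(x_0)|<s/\sqrt d,\qquad|f(\xi)-f(\nabla u(x_0))|<\delta,
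\]
and let $\ell(x)=u(x_0)+\xi(x-x_0)$. On $Q_r(x_0)$ we have $|(\xi-\nabla u(x_0))(x-x_0)|\le sr/2$. Therefore $|Q_r(x_0)\cap\{|u-\ell|\ge sr\}|=o(r^d)$ as $r\to0$. By Proposition \ref{prop:fix}, every sufficiently small cube $A$ centered at $x_0$ satisfies
\[
\int_Af(\nabla u)\dd x\le(1+C\delta)\liminf_{\e\to0}\F_\e(u_\e;A)+C\delta\int_A(1+|\nabla u|^p)\dd x .
\]
By Vitali's theorem, countably many disjoint cubes of this kind cover almost all of $U$. Since $W\ge0$, the set function $\F_\e(u_\e;\cdot)$ is superadditive. Summing over the cubes gives the same inequality with $U$ in place of $A$, and we let $\delta\to0$.\qed

\subsection{Proof of the upper bound}
First let $u:\R^d\to\R^m$ be continuous, compactly supported, and piecewise affine on finitely many simplices, with rational gradients. Partition $U$ into finitely many sets $A_i\in\A$ on which $u$ is affine with gradient $\xi_i$. Let $\varphi^i_\e$ be given by Lemma \ref{lem:corr} for $\xi_i$ and $A_i$, and set $u_\e=u+\sum_i\varphi^i_\e$. Then $u_\e\to u$ by \eqref{small}. We estimate the bonds between different pieces as in the proof of \eqref{sub}, using $|D_\e u|\le\Lip(u)$, and obtain
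\[
\F_\e(u_\e;U)\le\sum_i\G_\e(\xi_i,\varphi^i_\e;A_i)+C\Lip(u)^p\sum_i\e^d\sum_{x\in A_i,\ y\notin A_i}a(x,y).
\]
The last term tends to $0$ by \eqref{cross}. Hence $\limsup_\e\F_\e(u_\e;U)\le\int_Uf(\nabla u)\dd x$.

Such functions $u$ are dense in $W^{1,p}(U;\R^m)$, and $u\mapsto\int_Uf(\nabla u)\dd x$ is continuous on this space. Convergence in measure is metrizable, so a diagonal argument gives the general case.\qed

\subsection{Proof of statements (a), (b) and (c)}
(a) Let $\varphi$ be a bounded real site field. Then $\ell_\xi+\e\varphi\to\ell_\xi$ in the interior of $Q$. The lower bound and \eqref{erg} give $f(\xi)\le\langle a|D\ell_\xi+D\varphi|^p\rangle$, so $f\le\sigma$.

Conversely, take $j$ from Lemma \ref{lem:flow}(iii) and $\varphi_\e$ from Lemma \ref{lem:corr} with $A=Q$. By \eqref{erg}, \eqref{cross} and Lemma \ref{lem:flow}(i),
\[
\sigma(\xi)^{1/p}=\lim_{\e\to0}\ \e^d\sum_{x\in Q\text{ or }y\in Q}aj\,D_\e(\ell_\xi+\varphi_\e).
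\]
By H\"older's inequality and \eqref{dom}, the right-hand side is at most $f(\xi)^{1/p}$.

(b) Suppose that $u_\e\to u$ and that $\F_\e(u_\e;U)$ is bounded along a subsequence. By \eqref{EF} and Section \ref{s:comp}, $u\in W^{1,p}(U;\R^m)$ and \eqref{coerc} holds. Applying this to a recovery sequence for $\ell_\xi$ gives the lower bound on $f$.

(c) If $v$ is admissible for $\m^0$, then $v-\ell_\xi$ vanishes at every point of $Q_T$ that interacts with the complement. So $\m\le\m^0+o(T^d)$ by \eqref{cross}. Conversely, let $\e=1/T$ and take $\varphi_\e$ from Lemma \ref{lem:corr} with $A=Q_{1-\delta}$. After scaling, $\ell_\xi+\varphi_\e$ is admissible for $\m^0$ when $T$ is large. By \eqref{dom} and \eqref{sub},
\[
\limsup_{T\to\infty}T^{-d}\m^0(\xi;Q_T)\le\limsup_{\e\to0}\G_\e(\xi,\varphi_\e;Q)\le f(\xi)+C\delta(1+|\xi|^p).
\]
Letting $\delta\to0$ completes the proof of Theorem \ref{thm:gamma}.\qed

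\subsection{Proof that (K) implies (H)}\label{s:nec}
If $|u_\e|\le1$ and $u_\e-c_\e$ converges, then $c_\e$ is bounded. So when (H) fails it suffices to find real functions with $|u_\e|\le1$, bounded energy, and no convergent subsequence.

Suppose that $\sigma(\xi)=0$ for some $\xi\ne0$. Then $v_k(x)=\sin(k\,\xi\cdot x)$ satisfies $\sigma(\nabla v_k)=0$. By Theorem \ref{thm:gamma}(a) and truncation there are $\e_k\to0$ and $u_{\e_k}$ with
\[
|u_{\e_k}|\le1,\qquad\E_{\e_k}(u_{\e_k};U)\le1/k,\qquad\|\hat u_{\e_k}-v_k\|_{L^1(U)}\le1/k .
\]
No subsequence of $v_k$ converges in measure, so (K) fails.

Suppose that there is more than one infinite cluster. Let $Z$ be the set of $x\in\CC$ such that $\#(\eta\cap B_{2R}(x))\le n$ and $B_R(x)$ contains a point $x'$ of another infinite cluster. For suitable $R$ and $n$ we have $\langle\one_Z\rangle>0$, and any choice of $x\mapsto x'$ is at most $n$-to-one. Fix a ball $V\subset\subset U$. Averaging over independent signs, we find $u_\e$ with values $\pm1$, constant on each cluster, such that $u_\e(x)\ne u_\e(x')$ for at least half of the points $x\in Z_\e\cap V$. This function has zero energy.

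If $\phi$ is continuous and $\e$ is small, then $|u_\e-\phi|>1/2$ at one of the two points of each such pair. Hence
\[
\liminf_{\e\to0}\e^d\,\#\{x\in\CC_\e\cap U:|u_\e(x)-\phi(x)|>1/2\}\ge\frac{\langle\one_Z\rangle|V|}{2(n+1)} .
\]
If a subsequence converged to $u$, this would contradict Lemma \ref{lem:transfer} for $\phi$ close to $u$ in measure. Theorem \ref{thm:comp} is proved.\qed

\section{Proof of the theorem on Poisson clouds}\label{s:poisson}
The law of the Poisson model is invariant under rotations, and $\langle\cdot\rangle$ does not change if $Q$ is replaced by a rotated cube. So $\sigma$ is radial, and $\sigma(\xi)=\Xi_p(\lambda)|\xi|^p$ by homogeneity.

\subsection{Supercritical radii}
Let $\lambda>\lambda_c$ and $S=\CC$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:paths}
There is a stationary family of random variables $\rho(z)\ge1$, $z\in\Z^d$, with $\PP(\rho(z)>t)\le Ce^{-t/C}$, such that any two points of $\pi_1(Q_2(z))$ are joined by a path in $Q_{\rho(z)}(z)$ with at most $C\rho(z)^d$ bonds.
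\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poisson}{\rm(i)}]
Fix a ball $V\subset\subset U$ and $1\le s<p$. Constants may now depend on $s$, $U$ and $V$. Let $I_\e=\{z\in\Z^d:\e Q_1(z)\cap V\ne\emptyset\}$. By the Borel--Cantelli lemma $\max_{I_\e}\rho=O(|\log\e|)$. So for small $\e$ we have $\e Q_{3\rho(z)}(z)\subset U$ for all $z\in I_\e$.

Let $O_\e(z)$ be the oscillation of $\hat u_\e$ on $\e Q_2(z)$. For $k\in\Z^d$ let $M_\e(k)$ be the maximum of $|u_\e(x)-u_\e(y)|/\e$ over $x,y\in\eta_\e\cap U$ with $x\in\e Q_1(k)$ and $|x-y|<\lambda\e$, or zero if there is no such pair. Then $\e^d\sum_kM_\e(k)^p\le\E_\e(u_\e;U)$, and by Lemma \ref{lem:paths}
\[
O_\e(z)\le C\e\,\rho(z)^d\max_{|k-z|_\infty\le\rho(z)}M_\e(k)\qquad(z\in I_\e).
\]
The stationary variables $H(k)=\sum_{z\in\Z^d}\rho(z)^{dp}\one_{|k-z|_\infty\le\rho(z)}$ have moments of all orders, by Minkowski's inequality. H\"older's inequality and the ergodic theorem for the integer translations of the Poisson process give, for small $\e$,
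\[
\e^d\sum_{z\in I_\e}\Bigl(\frac{O_\e(z)}\e\Bigr)^s\le C\e^d\sum_{k:\,\e k\in U}M_\e(k)^sH(k)\le C\,\E_\e(u_\e;U)^{s/p}.
\]
Let $v_\e$ be the convolution of $\hat u_\e$ with a standard mollifier supported in $B_{\e/2}$. On $\e Q_1(z)$ we have $|v_\e-\hat u_\e|+\e|\nabla v_\e|\le CO_\e(z)$. For $q\in[s,\infty]$ the $\ell^q$ norm of a sequence is at most its $\ell^s$ norm. Therefore
\begin{equation}\label{moll}
\|\nabla v_\e\|_{L^s(V)}\le C\E_\e(u_\e;U)^{1/p},\qquad
\|v_\e-\hat u_\e\|_{L^q(V)}\le C\e^{1+\frac dq-\frac ds}\E_\e(u_\e;U)^{1/p}.
\end{equation}

Let $u_\e\to u$ with bounded energy. It suffices to treat $q\ge p$ with $1/q>1/p-1/d$. Choose $s<p$ with $1/q>1/s-1/d$. By \eqref{moll}, $v_\e-\hat u_\e\to0$ in $L^q(V)$, so $v_\e\to u$ in measure in $V$. Together with the gradient bound and the Poincar\'e inequality, this shows that $v_\e$ is bounded in $W^{1,s}(V)$. By the Rellich--Kondrachov theorem $v_\e\to u$ in $L^q(V)$, and hence $\hat u_\e\to u$ in $L^q(V)$.

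If $\Xi_p(\lambda)=0$, Theorem \ref{thm:gamma}(a) provides $u_\e\to\ell_{e_1}$ with $\E_\e(u_\e;U)\to0$. Then $v_\e\to\ell_{e_1}$ and $\nabla v_\e\to0$ in $L^1(V)$, which is impossible. So $\Xi_p(\lambda)>0$. The infinite cluster is unique, so (H) holds.
\end{proof}

\subsection{Critical and subcritical radii}
We use the following consequence of the theorem of Liggett, Schonmann and Stacey \cite{LSS}. There is $p_0=p_0(d)<1$ such that a random set of sites of $\Z^d$ contains an infinite nearest-neighbor path almost surely, provided that each site belongs to it with probability larger than $p_0$ and that its restrictions to sets at $\ell^\infty$-distance at least $7$ are independent.

\begin{proof}[Proof of Theorem \ref{thm:poisson}{\rm(ii)}]
Assume that $\Xi_p(\lambda)>0$. We show that $\lambda>\lambda_c$. By Lemma \ref{lem:flow}(iv) there is an infinite cluster. It is unique, so (H) holds. Take $S=\CC$ and let $\vartheta=\langle\one_\CC\rangle>0$.

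\smallskip
\textbf{Step one:} \emph{almost surely, as $n\to\infty$, one connected component of the graph restricted to $Q_{3n}$ contains all but $o(n^d)$ of the points of $\CC\cap Q_{3n}$.}

Otherwise there are $\delta\in(0,1/2)$ and a subsequence along which no component contains more than a fraction $1-\delta$ of these points. The components can then be split into two groups, each containing a fraction at least $\delta/2$. Indeed, either a single component contains at least $\delta/2$, or we add components one at a time until this fraction is reached.

Let $\e=1/n$, let $U$ be the interior of $Q_3$, and let $u_\e$ be the indicator function of the scaled first group. Then $\E_\e(u_\e;U)=0$. By Theorem \ref{thm:comp} and \eqref{coerc}, a subsequence of $u_\e$ converges to a constant $c$. By Lemma \ref{lem:transfer}, only $o(n^d)$ points of $\CC_\e\cap U$ satisfy $|u_\e-c|>1/3$. But all the points of one of the two groups do, a contradiction.

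\smallskip
\textbf{Step two:} \emph{renormalization.}
Let $n\ge\lambda$, and let $L_n$ be the set of $x\in\eta$ whose cluster is not contained in $B_n(x)$. Call $z\in\Z^d$ \emph{good} if some component $K_z$ of the graph restricted to $Q_{3n}(nz)$ contains more than half of the points of $L_n\cap Q_n(nz')$, for each $z'\in\Z^d$ with $|z'-z|_\infty\le1$. This event depends only on $\eta\cap Q_{7n}(nz)$. If $z$ and $z'$ are neighboring good sites, then $K_z$ and $K_{z'}$ intersect, since both contain more than half of $L_n\cap Q_n(nz)$. So an infinite path of good sites produces an infinite cluster.

For $k\le n$ we have $\CC\subset L_n\subset L_k$, and $\langle\one_{L_k}\rangle\downarrow\vartheta$ as $k\to\infty$. By \eqref{erg}, $Q_{3n}$ therefore contains $o(n^d)$ points of $L_n\setminus\CC$, while each of its $3^d$ subcubes contains $(\vartheta+o(1))n^d$ points of $\CC$. By Step one, the probability that $0$ is good tends to $1$. Fix $n$ for which it exceeds $p_0$.

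Almost surely no two points of $\eta$ are at distance exactly $\lambda$. So the graph in $Q_{7n}$ with radius $\lambda'$ agrees with the one with radius $\lambda$ once $\lambda'$ is close enough to $\lambda$. By dominated convergence, there is $\lambda'<\lambda$ for which a site is still good with probability larger than $p_0$. The model with radius $\lambda'$ then has an infinite cluster, and $\lambda>\lambda'\ge\lambda_c$.

\smallskip
\textbf{Step three:} \emph{continuity at $\lambda_c$.}
Take $m=1$, $W=a|z|^p$ and $\beta=1$. The same observation on distances, with dominated convergence, shows that $\EE\,\m(e_1;Q_T)$ is continuous in $\lambda$ for each $T$. By \eqref{f} and Theorem \ref{thm:gamma}(a), $\Xi_p$ is an infimum of continuous functions, so it is upper semicontinuous. Since $\Xi_p\ge0$ and $\Xi_p(\lambda_c)=0$, it tends to $0$ as $\lambda\downarrow\lambda_c$.
\end{proof}

\section{Appendix}
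\subsection{Paths in the supercritical cluster}
Consider the Poisson model with $\lambda>\lambda_c$. A cube of side $L$ is \emph{well connected} if the graph restricted to it has exactly one component of diameter larger than $L/100$, and this \emph{main component} comes within distance $L/100$ of every point of the cube. We use the estimate of Penrose and Pisztora \cite{PP}, in the form recorded in \cite[Definition 2.1 and Proposition 2.2]{AV1}: a cube of side $L=3^k\lambda$, $k\in\N$, fails to be well connected with probability at most $Ce^{-L/C}$, where $C=C(d,\lambda)$.

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Let $\rho=\rho(z)$ be the least number of the form $3^k\lambda$ such that $\rho\ge3\lambda+100\sqrt d$ and all the cubes $Q_{3^l\rho}(z)$, $l\ge0$, are well connected. A union bound gives the exponential tail.

The main component of $Q_{3^l\rho}(z)$ has diameter at least $\frac{98}{100}3^l\rho$. It is therefore contained in the main component of $Q_{3^{l+1}\rho}(z)$. Hence the main component $K$ of $Q_\rho(z)$ is contained in $\CC$.

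Let $z'\in Q_2(z)$. Then $|z'-z|\le\rho/100$ and $\dist(z',K)\le\rho/100$, so $|\pi_1(z')-z|\le\rho/50$. The point $\pi_1(z')$ lies in an infinite cluster. Its component in $Q_\rho(z)$ thus has diameter at least $\rho/2-\rho/50-\lambda>\rho/100$, and must be $K$. So any two points of $\pi_1(Q_2(z))$ are joined by a path in $K$. A shortest such path has at most two vertices in any set of diameter less than $\lambda$, and hence at most $C\rho^d$ bonds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} M.~A. Akcoglu and U. Krengel. Ergodic theorems for superadditive processes. \emph{J. Reine Angew. Math.} 323 (1981), 53--67.
\bibitem{ACG} R. Alicandro, M. Cicalese and A. Gloria. Integral representation results for energies defined on stochastic lattices and application to nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 200 (2011), 881--943.
\bibitem{Al} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.
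\bibitem{AD} S. Armstrong and P. Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} 71 (2018), 1717--1849.
\bibitem{AV1} S. Armstrong and R. Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900.
\bibitem{AV2} S. Armstrong and R. Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149.
\bibitem{BC} A. Braides and M. Caroccia. Asymptotic behavior of the Dirichlet energy on Poisson point clouds. arXiv:2203.16877.
\bibitem{BD} A. Braides and A. Defranceschi. \emph{Homogenization of Multiple Integrals}. Oxford University Press, 1998.
\bibitem{Ca} M. Caroccia. A compactness theorem for functions on Poisson point clouds. arXiv:2205.05465.
\bibitem{DV} D.~J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes, Vol.~II}. Second edition, Springer, 2008.
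\bibitem{DR} G. De Philippis and F. Rindler. On the structure of $\mathscr A$-free measures and applications. \emph{Ann. of Math.} 184 (2016), 1017--1039.
\bibitem{Fa} A. Faggionato. Stochastic homogenization of random walks on point processes. arXiv:2009.08258.
\bibitem{FHS} F. Flegel, M. Heida and M. Slowik. Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps. arXiv:1702.02860.
\bibitem{FM} I. Fonseca and S. M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.
\bibitem{He} M. Heida. Stochastic homogenization on perforated domains I: Extension operators. arXiv:2105.10945.
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{LM} C. Licht and G. Michaille. Global-local subadditive ergodic theorems and application to homogenization in elasticity. \emph{Ann. Math. Blaise Pascal} 9 (2002), 21--62.
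\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.
\bibitem{MP} P. Mathieu and A. Piatnitski. Quenched invariance principles for random walks on percolation clusters. \emph{Proc. R. Soc. A} 463 (2007), 2287--2307.
\bibitem{MR} R. Meester and R. Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.
\bibitem{NSS} S. Neukamm, M. Sch\"affner and A. Schl\"omerkemper. Stochastic homogenization of nonconvex discrete energies with degenerate growth. arXiv:1606.06533.
\bibitem{OA} OpenAI. No percolation at criticality on quasi-transitive graphs. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PP} M.~D. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
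\bibitem{Ta} H. Tanemura. Behavior of the supercritical phase of a continuum percolation model on $\R^d$. \emph{J. Appl. Probab.} 30 (1993), 382--396.
\bibitem{Zh} Y. Zhang. Critical behavior for maximal flows on the cubic lattice. \emph{J. Stat. Phys.} 98 (2000), 799--811.
\bibitem{ZP} V.~V. Zhikov and A.~L. Piatnitski. Homogenization of random singular structures and random measures. \emph{Izv. Math.} 70 (2006), 19--67.
\end{thebibliography}

\end{document}
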